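\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of Tapp's theorem on flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tapp's theorem that a Riemannian submersion from a compact Lie group with bi-invariant metric sends horizontal zero-curvature planes to planes tangent to flats. The proof takes a single limit of horizontal geodesics and uses no Jacobi fields.
\end{abstract}
\maketitle

\section{Introduction}
By O'Neill's formula, a Riemannian submersion can only raise the curvature of a horizontal plane. One might therefore hope to remove the zero-curvature planes of a compact Lie group by projecting them to a base space. Tapp showed that this never works~\cite{Tapp}. Throughout, $G$ is a compact Lie group carrying a bi-invariant metric, submersions are surjective, and a \emph{flat} is a totally geodesic isometric immersion of the Euclidean plane.

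\begin{theorem}[Tapp]\label{main}
Let $\pi:G\ra B$ be a Riemannian submersion.
\begin{enumerate}
\item If a horizontal plane in $G$ has curvature zero, then so does its projection to $B$.
\item If a plane in $B$ has curvature zero, then it exponentiates to a flat.
\end{enumerate}
\end{theorem}

The case of biquotients goes back to Wilking~\cite{Wilking} and Eschenburg~\cite{Esch}; see~\cite[Section 2]{Tapp}. Kerin and Shankar have since found submersions from $G$ that are not of this type~\cite{KS}. Tapp's proof of the general case, which builds on work of Munteanu~\cite{Mun}, rests on the lemma that all holonomy Jacobi fields are bounded. To prove that lemma, he solves the Jacobi equation on $G$ and follows the space of parallel holonomy fields, together with O'Neill's tensors $A$ and $T$, along a recurrent geodesic. Pro and Wilhelm later gave a direct Jacobi field argument which yields part (2)~\cite[Theorem 2]{PW}; they attribute the underlying fact to Strake and Walschap~\cite{SW}. Their extensions of part (1) still pass through bounded holonomy fields, and we know of no earlier proof of part (1) that avoids them.

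Our proof keeps two ideas from this earlier work. Like Wilking and Tapp, we show that a flat in $G$ which is horizontal at one point is horizontal everywhere. Like Tapp, we use that one-parameter subgroups return arbitrarily close to the identity. The new step is to apply this recurrence directly to horizontal geodesics. If $X$ and $Y$ commute, then the geodesic with velocity $X+Y/n$ reaches $\exp(nX)\exp(Y)$ at time $n$. For suitable large $n$, this point is nearly $\exp(Y)$, while the velocity is nearly $X$. Horizontality passes to the limit. This observation replaces the entire study of Jacobi fields; in particular, Tapp's boundedness lemma is neither used nor reproved.

\section{Horizontal geodesics}
This section lists the standard facts that we need. Let $\mg$ be the Lie algebra of $G$. We regard each $X\in\mg$ as a left-invariant vector field, with value $X_g$ at $g\in G$. The geodesics of $G$ are the integral curves $t\mapsto g\exp(tX)$ of these fields, and for orthonormal $X,Y\in\mg$ the plane spanned by $X_g$ and $Y_g$ has curvature $\frac14|[X,Y]|^2$; see~\cite[\S 21]{Milnor}.

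For any Riemannian submersion, the horizontal vectors form a closed subset of the tangent bundle, and the following hold~\cite{ON1,ON2}:
\begin{itemize}
\item[(a)] A geodesic which is horizontal at one time is horizontal at all times, and it projects to a geodesic.
\item[(b)] The curvature of a horizontal plane is at most the curvature of its projection.
\end{itemize}

\section{Commuting horizontal fields stay horizontal}
Fix a Riemannian submersion $\pi:G\ra B$. The theorem will follow from:

\begin{lem}\label{key}
If $X,Y\in\mg$ commute and are both horizontal at $g$, then $X$ is horizontal at $g\exp(Y)$.
\end{lem}

\begin{proof}
There are positive integers $n_i\ra\infty$ with $\exp(n_iX)\ra e$. Indeed, since $G$ is compact, some subsequence $\exp(m_iX)$ of $\{\exp(mX)\}_{m\geq 1}$ converges; thin it out so that $m_{i+1}-m_i\ra\infty$, and put $n_i=m_{i+1}-m_i$.

The field $X+Y/n_i$ is horizontal at $g$. Its integral curve through $g$ is a geodesic, so by (a) it is also horizontal at
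$$g\exp\bigl(n_i(X+Y/n_i)\bigr)=g\exp(n_iX)\exp(Y).$$
As $i\ra\infty$, the fields converge to $X$ and the points converge to $g\exp(Y)$. A limit of horizontal vectors is horizontal, which proves the lemma.
\end{proof}

\section{Proof of the theorem}\label{S:proof}
\begin{proof}[Proof of Theorem~\ref{main}]
A horizontal zero-curvature plane at $g\in G$ has the form $\sigma_g=\{X_g\mid X\in\sigma\}$, where $\sigma\subset\mg$ is a two-dimensional abelian subalgebra. Define $f:\sigma\ra G$ by $f(Y)=g\exp(Y)$. For all $X,Y\in\sigma$ we have
$$f(Y+tX)=f(Y)\exp(tX),\qquad\text{and so}\qquad df_Y(X)=X_{f(Y)}.$$
Thus $f$ is an isometric immersion of the Euclidean plane $\sigma$ which takes lines to geodesics. By Lemma~\ref{key}, every vector $df_Y(X)$ is horizontal. Hence $\pi\circ f$ is also an isometric immersion, and by (a) it also takes lines to geodesics. In other words, $\pi\circ f$ is a flat. By the Gauss equation, its tangent plane $d\pi(\sigma_g)$ has curvature zero. This proves (1). The lines through the origin give
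$$\pi(f(Y))=\exp_{\pi(g)}\bigl(d\pi(Y_g)\bigr)\qquad\text{for all }Y\in\sigma,$$
so $d\pi(\sigma_g)$ exponentiates to this flat.

For (2), take a zero-curvature plane in $B$ and lift it to a horizontal plane in $G$. The curvature of the lift is at most zero by (b), and at least zero because $G$ is nonnegatively curved. So the previous paragraph applies to the lift.
\end{proof}

\section{Extensions and an example}
In this section, which is not needed for Theorem~\ref{main}, we indicate the scope of the argument.

Lemma~\ref{key} uses only that the horizontal vectors form a linear subspace at each point, and that together they form a closed set invariant under the geodesic flow. The vectors normal to the leaves of a singular Riemannian foliation have these properties. Invariance is part of the definition, and closedness holds because the tangent spaces of the leaves are spanned by smooth vector fields tangent to the leaves. So for any singular Riemannian foliation of $G$, a flat which is normal to one leaf at one point is everywhere normal to the leaves.

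The group structure can also be dropped, provided that the flat itself supplies the recurrence. Pro and Wilhelm asked whether, for a Riemannian submersion from a compact nonnegatively curved manifold, a horizontal plane which exponentiates to a flat must project to a zero-curvature plane~\cite[Problem 1]{PW}. For flats that close up, the answer is yes, with no hypothesis on the total space.

\begin{prop}
Let $\pi:M\ra B$ be a Riemannian submersion, and let $f:\R^2\ra M$ be a flat which is invariant under translation by a lattice $\Lambda\subset\R^2$ of rank two. If $df_0(\R^2)$ is horizontal, then $f$ is everywhere horizontal and $\pi\circ f$ is a flat.
\end{prop}

\begin{proof}
Let $X,Y\in\R^2$. Since the group $\R^2/\Lambda$ is compact, there are positive integers $n_i\ra\infty$ and elements $\lambda_i\in\Lambda$ with $n_iX-\lambda_i\ra 0$. The geodesic $t\mapsto f(t(X+Y/n_i))$ is horizontal by (a). Its velocity at time $n_i$ equals $df_{n_iX-\lambda_i+Y}(X+Y/n_i)$, which converges to $df_Y(X)$. So $f$ is everywhere horizontal, and $\pi\circ f$ is a flat as in Section~\ref{S:proof}.
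\end{proof}

Without recurrence the conclusion can fail, as the following well-known example shows; compare~\cite[Example 1]{PW}.

\begin{example}
Let $S^1$ act on the flat, noncompact abelian group $\C\times S^1$ by $w\cdot(z,u)=(wz,wu)$. The action is free and isometric, so the quotient map is a Riemannian submersion. The vertical space at $(z,1)$ is spanned by $(iz,i)$, so the flat $\C\times\{1\}$ is horizontal only at $z=0$. In polar coordinates the quotient metric is $dr^2+\frac{r^2}{1+r^2}\,d\theta^2$, which has curvature $3$ at the origin.
\end{example}

\end{document}
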